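# A short bijective proof of the skew hook formula for $d$-complete posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naruse and Okada proved a multivariate skew hook formula for $d$-complete posets using the equivariant $K$-theory of Kac–Moody flag varieties. We prove the same formula, in full generality, directly from the definitions. A single piecewise-linear bijection between arrays and $P$-partitions handles all order filters at once.

## 1. Introduction

### The formula

We use the definitions of [NO]. Posets are finite and $\mathbb N=\{0,1,2,\dots\}$. Filters are closed upward and ideals are closed downward. A *$P$-partition* is an order-reversing map $P\to\mathbb N$, and $\mathcal A(P)$ is the set of these maps.

For $k\ge3$, a *$d_k$-interval* (or *$d$-interval*) is an interval of the form
$$v_1<\dots<v_{k-2}<x,y<u_{k-2}<\dots<u_1,$$
where the *sides* $x,y$ are incomparable. A *$d_k^-$-convex set* is a convex subset isomorphic to this poset with $u_1$ removed. A poset $P$ is *$d$-complete* if the following hold for all $k\ge 3$.

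- **(D1)** Every $d_k^-$-convex set becomes a $d_k$-interval on adding some element that covers its maximal elements.
- **(D2)** The top of a $d_k$-interval covers nothing outside the interval.
- **(D3)** No two $d_k^-$-convex sets differ only in their minimal elements.

The *top forest* $\Gamma$ is the filter of those $x\in P$ such that every $y\ge x$ is covered by at most one element. Its Hasse diagram is a forest. A *$d$-complete coloring* is a map $c:P\to I$, bijective on $\Gamma$, with these properties.

- **(C1)** Incomparable elements have different colors.
- **(C2)** An interval that is a chain has no repeated color.
- **(C3)** The top and bottom of a $d$-interval have the same color.

Such a coloring exists [P1, Proposition 8.6], and we fix one. Two colors are *adjacent*, written $i\sim j$, if the corresponding vertices of $\Gamma$ are adjacent. Put $N_i=\{x\in P:c(x)\sim i\}$.

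Write $z^\sigma=\prod_x z_{c(x)}^{\sigma(x)}$. The *hook monomials* $h(u)$, denoted $\boldsymbol z[H_P(u)]$ in [NO], are defined by two rules.

- **(i)** If $u$ is not the top of a $d$-interval, then $h(u)=\prod_{w\le u}z_{c(w)}$.
- **(ii)** If $[v,u]$ is a $d$-interval with sides $x,y$, then $h(u)=h(x)h(y)/h(v)$.

Let $D\subseteq P$, let $[v,u]$ be a $d$-interval, and put $M=[v,u]\cap N_{c(u)}$. If $u\in D$, $v\notin D$ and $D\cap M=\emptyset$, then replacing $u$ by $v$ is an *elementary excitation* of $D$. For a filter $F$, the set $\mathcal E_P(F)$ of *excited diagrams* consists of the sets reachable from $F$ by elementary excitations. The set $B(D)$ of *excited peaks* starts as $B(F)=\emptyset$ and changes at each excitation by
$$B\longmapsto (B\setminus M)\cup\{u\}.\tag{1}$$
Lemma 7 will show that $B(D)$ depends only on $D$.

**Theorem 1** (Naruse–Okada [NO, Theorem 1.2]). *For every $d$-complete poset $P$ and every filter $F$ of $P$,*
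$$\sum_{\sigma\in\mathcal A(P\setminus F)}z^\sigma=\sum_{D\in\mathcal E_P(F)}\frac{\prod_{u\in B(D)}h(u)}{\prod_{u\in P\setminus D}(1-h(u))}.$$

### Previous proofs

To my knowledge, the proof in [NO] is the only previous proof of the full statement. It computes localized Schubert classes in the equivariant $K$-theory of a Kac–Moody flag variety in two ways. One uses the Billey-type formula of Lam–Schilling–Shimozono, and the other uses the Chevalley formula of Lenart–Shimozono. It also needs the theory of minuscule Weyl group elements and an analysis of $K$-theoretic excited diagrams.

Several special cases have other proofs.

- The case $F=\emptyset$ is due to Peterson and Proctor [P2]. Kim and Yoo [KY] proved its univariate form with $q$-integrals and a computer-assisted case analysis.
- Nguyen, Vulakh and Woodruff [NVW] gave an elementary proof of the multivariate formula for linear extensions when $F=\emptyset$, by extending RSK to $d$-complete posets.
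- For Young diagrams, Morales, Pak and Panova [MPP] proved the skew formula in its $q$ and trace forms. They used the Hillman–Grassl correspondence and its Greene-type invariants.

### What is new

We prove the following refinement of Theorem 1.

**Theorem 2.** *For every $d$-complete poset $P$ there is an explicit bijection $\Phi:\mathbb N^P\to\mathcal A(P)$ with the following properties.*

- **(a)** *$z^{\Phi(A)}=\prod_{u\in P}h(u)^{A(u)}$.*
- **(b)** *For every filter $F$, the partition $\Phi(A)$ vanishes on $F$ if and only if there is $D\in\mathcal E_P(F)$ with $A=0$ on $D$ and $A>0$ on $B(D)$. Such a $D$ is unique.*

The proof uses no geometry, no theory of Coxeter groups or tableaux, and no classification. It quotes no result except the existence of the coloring, which is needed to state the theorem. The main step is Lemma 4. Lemma 3 and Proposition 9 are known in substance [P1, S, P2], and we prove them too.

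The scheme of adding a minimal element and updating one color class comes from Pak [Pak]; see also [H, GPT, NVW]. Those papers update by toggles, which do not keep track of zero entries. We instead adapt the local rule with a carry for Burge's correspondence [B; vL, §3.2]. Statement (b) is modeled on [MPP]. Our embeddings play the role of the flagged tableaux of [Kr, MPP], and Lemma 6 is in the spirit of the shelling of subword complexes [KM].

## 2. Three properties of the coloring

Call a poset colored by $I$ *admissible* if it has the following properties.

- **(H1)** The two elements of a covering relation have adjacent colors. Elements with equal or adjacent colors are comparable.
- **(H2)** Exactly two elements of $N_i$ lie between any two consecutive elements of color $i$.
- **(H3)** At most one element of $N_i$ lies above the largest element of color $i$.

Not every color has to occur. Deleting a minimal element clearly preserves admissibility.

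**Lemma 3.** *A $d$-complete poset is admissible. Its $d$-intervals are exactly the intervals between consecutive elements of the same color. In a $d_k$-interval, the two elements in (H2) are $x,y$ if $k=3$, and $v_2,u_2$ if $k>3$.*

*Proof.* **Step 1.** *If $v\notin\Gamma$ and $w$ covers $v$, then $v$ is the bottom of a $d$-interval containing $w$.* If a second element $w'$ covers $v$, apply (D1) to $\{v,w,w'\}$. Otherwise $w\notin\Gamma$, so by downward induction there is a $d_k$-interval $[w,u]$. Apply (D1) to the $d_{k+1}^-$-convex set $[v,u]=\{v\}\cup[w,u]$.

**Step 2.** *If $w$ covers $v$, then $c(v)\sim c(w)$.* For $v\in\Gamma$ this is the definition. Otherwise take the interval from Step 1. In any $d$-interval, (C3) gives $c(u_l)=c(v_l)$ for all $l$. So the top has color $c(v)$ and covers an element $w'>v$ of color $c(w)$. Conclude by downward induction on $v$.

**Step 3.** Consider a $d_k$-interval with $c(v_1)=i$. By (C2) and Step 2, the colors along the chains $[v_1,x]$ and $[v_1,y]$ trace simple paths in the forest $\Gamma$. Only the first vertex of such a path equals $i$, and only the second is adjacent to $i$. Since $c(u_l)=c(v_l)$, the elements $v_1,u_1$ are consecutive of color $i$, and the interval meets $N_i$ in the two stated elements.

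By (C1), each color class is a chain. Since $\Gamma$ is a filter, its element of color $i$ is the largest of that color. Above that element, only its cover can lie in $N_i$, which proves (H3). By Step 1, every other element of color $i$ is the bottom of a $d$-interval, whose top must be the next element of color $i$. This proves (H2) and the description of the $d$-intervals.

**Step 4.** It remains to show that elements with colors $i\sim j$ are comparable. Write $x^+$ for the next element of color $c(x)$ above $x$. Suppose $(v,w)$ is an incomparable pair with colors $(i,j)$, maximal in the product order. The two elements are not both in $\Gamma$, so we may assume that $v^+$ exists. Maximality forces $w<v^+$.

The colors along a saturated chain from $w$ to $v^+$ form a walk in a forest. This walk must cross the edge from $j$ to $i$, giving $w\le w'\lessdot v'\le v^+$ with $c(w')=j$ and $c(v')=i$. Since $w\not\le v$, we have $v'=v^+$. By (D2), $w'\ge v$, so $w'\ne w$. Thus $w^+$ exists and $w^+<v^+$. By symmetry $v^+<w^+$, a contradiction. ∎

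## 3. The bijection

In this section $P$ is any admissible poset. Given a minimal element $p$, we write
$$i=c(p),\qquad P'=P\setminus\{p\},$$
and we let $p=t_0<t_1<\dots<t_m$ be the elements of color $i$. By (H1), all of $N_i$ lies above $p$.

**Weights.** Give $\mathbb Z^I$ the basis $(\alpha_j)_{j\in I}$, and let $z^\gamma$ be the monomial with exponent vector $\gamma$. Define a bilinear form by setting $(\alpha_j,\alpha_l)$ equal to $2$ if $j=l$, to $-1$ if $j\sim l$, and to $0$ otherwise. Put
$$\alpha_x=\alpha_{c(x)},\qquad \operatorname{wt}\sigma=\sum_x\sigma(x)\alpha_x,\qquad s_i\gamma=\gamma-(\alpha_i,\gamma)\alpha_i .$$
Define vectors $\beta_P(u)$ recursively by
$$\beta_P(u)=\alpha_u-\sum_{w<u}(\alpha_w,\alpha_u)\,\beta_P(w).\tag{2}$$
They satisfy
$$\beta_P(p)=\alpha_i,\qquad \beta_P(u)=s_i\beta_{P'}(u)\quad(u\in P').\tag{3}$$
To see this, apply $s_i$ to (2) for $P'$ and use upward induction on $u$. The extra term $-(\alpha_i,\alpha_u)\alpha_i$ is the term $w=p$ of (2) for $P$ when $p<u$. Otherwise it is zero by (H1).

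**Zeros.** Write $Z(f)$ for the zero set of a function $f$. A filter $F$ of $P$ has at most one minimal element whose color is $i$. Let $F^-$ be $F$ with that element removed, or $F$ itself if there is none. Then $F^-$ is a filter of $P'$.

**Lemma 4** (Insertion). *There is a bijection $\mathbb N\times\mathcal A(P')\to\mathcal A(P)$, $(r,\tau)\mapsto\sigma$, such that*
$$\operatorname{wt}\sigma=r\alpha_i+s_i\operatorname{wt}\tau\tag{4}$$
*and, for every filter $F$ of $P$,*
$$F\subseteq Z(\sigma)\iff\begin{cases}F\subseteq Z(\tau)&\text{if } r>0,\\ F^-\subseteq Z(\tau)&\text{if } r=0.\end{cases}\tag{5}$$

*Proof.* We change only the values at color $i$. So fix an order-reversing map $\rho$ from the elements of the other colors to $\mathbb N$.

For $1\le k\le m$, let $a_{k-1}\ge b_k$ be the values of $\rho$ at the two elements of $N_i$ between $t_{k-1}$ and $t_k$. Let $a_m$ be its value at the element of $N_i$ above $t_m$, or $0$ if there is none. Then $a_0\ge b_1\ge a_1\ge\dots\ge b_m\ge a_m$, and
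$$\sum_{x\in N_i}\rho(x)=a_0+\sum_{k=1}^m(a_k+b_k).\tag{6}$$
Write $\tau_k=\tau(t_k)$ and $\sigma_k=\sigma(t_k)$. By (H1), the extensions $\tau\in\mathcal A(P')$ of $\rho$ are given by independent choices of integers $\tau_k\in[a_k,b_k]$ for $1\le k\le m$. The extensions $\sigma\in\mathcal A(P)$ are given by choices in the same ranges, together with an integer $\sigma_0\ge a_0$.

*The map.* Set $r_m=r$. For $k=m,m-1,\dots,1$, put
$$\sigma_k=\min(\tau_k,\ a_k+r_k),\qquad r_{k-1}=r_k+a_k+b_k-\sigma_k-\tau_k.\tag{7}$$
Finally put $\sigma_0=a_0+r_0$.

*Bijectivity.* The second equation of (7) says $a_k+r_k-\sigma_k=\tau_k-(b_k-r_{k-1})$. Given this, the first equation is equivalent to
$$\tau_k=\max(\sigma_k,\ b_k-r_{k-1}).$$
So each step $(r_k,\tau_k)\mapsto(r_{k-1},\sigma_k)$ is a bijection of $\mathbb Z^2$. Both the step and its inverse preserve $\mathbb N\times[a_k,b_k]$. For the second coordinate this is clear, and for the first it follows from
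$$r_{k-1}=(a_k+r_k-\sigma_k)+(b_k-\tau_k),\qquad r_k=(\tau_k-b_k+r_{k-1})+(\sigma_k-a_k).$$
Hence $(r,\tau)\mapsto\sigma$ is a bijection.

*Weight.* Summing the second equation of (7) over $k$ and using (6) gives
$$\sum_{k=0}^m\sigma_k=r+\sum_{x\in N_i}\rho(x)-\sum_{k=1}^m\tau_k.$$
This says that the coefficients of $\alpha_i$ in (4) agree. The other coefficients depend only on $\rho$ and are unchanged by $s_i$.

*Zeros.* Each side of (5) forces $\rho$ to vanish on the elements of $F$ whose color is not $i$, so assume that it does. Let $t_k\in F$. Everything above $t_k$ lies in $F$, so $a_k=0$, and $a_l=b_l=\sigma_l=\tau_l=0$ for $l>k$. Thus $r_k=r$, and
$$\sigma_k=\min(\tau_k,r)\ \text{ if }k\ge1,\qquad \sigma_k=r\ \text{ if }k=0.$$
If $r>0$, this proves (5). If $r=0$, it shows that the left side of (5) holds. The right side then holds as well: each $t_k\in F^-$ covers an element of $F$ of another color, so $\tau_k=0$. ∎

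For a filter $F$ and a subset $Z$ of $P$, an *embedding* of $F$ in $Z$ is a color-preserving map $\varphi:F\to Z$ such that $f<g$ implies $\varphi(f)<\varphi(g)$. It suffices to check this when $g$ covers $f$, in which case $c(f)\sim c(g)$. Since color classes are chains, an embedding is injective and is determined by its image. We write $F\hookrightarrow Z$ if an embedding exists.

**Proposition 5.** *There is a bijection $\Phi_P:\mathbb N^P\to\mathcal A(P)$ such that $\operatorname{wt}\Phi_P(A)=\sum_uA(u)\beta_P(u)$ and, for every filter $F$,*
$$F\subseteq Z(\Phi_P(A))\iff F\hookrightarrow Z(A).\tag{8}$$

*Proof.* Use induction on $|P|$, the empty poset being trivial. Choose a minimal element $p$, and put $r=A(p)$ and $A'=A|_{P'}$. Let $\Phi_P(A)$ be the image of $(r,\Phi_{P'}(A'))$ under Lemma 4. This defines a bijection, and the weight formula follows from (3) and (4).

Suppose $r>0$, so that $Z(A)=Z(A')$. If $p\notin F$, then (8) follows from (5) and induction. If $p\in F$, the left side of (8) fails by (5). The right side also fails, since $F$ has $m+1$ elements of color $i$ and $P'$ has only $m$.

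Suppose $r=0$. By (5) and induction, it suffices to show that $F\hookrightarrow Z(A)$ if and only if $F^-\hookrightarrow Z(A')$. An element sent to $p$ by an embedding of $F$ must be minimal in $F$ and have color $i$. So an embedding of $F$ in $Z(A)$ restricts to an embedding of $F^-$ in $Z(A')$. Conversely, extend an embedding of $F^-$ in $Z(A')$ by sending the removed element, if there is one, to $p$. The elements covering it have their images in $N_i$, hence above $p$. ∎

## 4. Excited diagrams are embeddings

Let $P$ be $d$-complete and let $F$ be a filter. For an embedding $\varphi:F\to P$ and $f\in F$, put
$$T_\varphi(f)=\{x\in P: c(x)=c(f),\ x>\varphi(f),\text{ and } x<\varphi(g)\text{ for all }g>f\}.$$
These are the positions to which the single value $\varphi(f)$ can be raised so that the map remains an embedding. It suffices to test the elements $g$ that cover $f$. Put $T(\varphi)=\bigcup_fT_\varphi(f)$.

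If $\varphi(g)>\varphi(f)$ and the colors agree, then $g>f$, so $\varphi(g)\notin T_\varphi(f)$. Hence
$$T(\varphi)\cap\varphi(F)=\emptyset.\tag{9}$$
The inclusion $\iota:F\to P$ has $T(\iota)\subseteq F$, because $F$ is a filter. So $T(\iota)=\emptyset$.

**Lemma 6.** *If $F\hookrightarrow Z$, then exactly one embedding $\varphi:F\to Z$ satisfies $T(\varphi)\cap Z=\emptyset$.*

*Proof.* For existence, start with any embedding in $Z$ and raise single values within $Z$ for as long as possible. For uniqueness, the condition says that $\varphi(f)$ is the largest element of $Z$ of color $c(f)$ lying below $\varphi(g)$ for all $g>f$. This determines $\varphi$ from the top down. ∎

**Lemma 7.** *The map $\varphi\mapsto\varphi(F)$ is a bijection from the embeddings $F\to P$ onto $\mathcal E_P(F)$, and $B(\varphi(F))=T(\varphi)$.*

*Proof.* Let $\varphi$ be an embedding with image $D$. Suppose that $u=\varphi(f)$ has color $i$ and that $v$ is the next element of color $i$ below $u$. By Lemma 3, this means that $[v,u]$ is a $d$-interval. Put $M=[v,u]\cap N_i$, and let $\psi$ be obtained from $\varphi$ by changing the value at $f$ to $v$.

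*Claim: $\psi$ is an embedding if and only if $v\notin D$ and $D\cap M=\emptyset$.*

Suppose $D\cap M=\emptyset$. If $f$ covers $g\in F$, then $\varphi(g)$ lies in $N_i$, below $u$ and outside $M$. By (H1) it lies below $v$. So $\psi$ is an embedding.

Conversely, suppose $\psi$ is an embedding. Then $v\notin D$ by injectivity. Each $g\in F\cap N_i$ is comparable with $f$, so either $\varphi(g)>u$ or $\varphi(g)=\psi(g)<v$. Hence $D\cap M=\emptyset$, which proves the claim.

Thus the elementary excitations of $D$ correspond exactly to the one-step lowerings of a single value of $\varphi$. Starting from $\iota$, we see that every excited diagram is the image of an embedding. Conversely, Lemma 6 with $Z=P$ shows that every embedding other than $\iota$ has $T\ne\emptyset$. One of its values can therefore be raised, and hence raised by one step. Repeating this leads to $\iota$, and the reversed sequence consists of elementary excitations.

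It remains to compare $T(\psi)$ with $T(\varphi)$ when both maps are embeddings. We have $T_\psi(f)=T_\varphi(f)\cup\{u\}$, and this set misses $M$. For $g\ne f$ we have $T_\psi(g)=T_\varphi(g)\setminus M$, as the following cases show.

- If $c(g)\not\sim i$, then $f$ does not cover $g$. The set is unchanged, and it misses $N_i$.
- If $c(g)\sim i$ and $g>f$, the set is unchanged, and it lies above $u$.
- If $c(g)\sim i$ and $g<f$, the condition $x<u$ is replaced by $x<v$. By (H1), this removes exactly the elements in $M$.

So $T(\psi)=(T(\varphi)\setminus M)\cup\{u\}$. This is recursion (1), and $T(\iota)=\emptyset=B(F)$. ∎

## 5. The hook monomials

We now show that $h(u)=z^{\beta_P(u)}$. For an ideal $J$ of an admissible poset $P$, put
$$\alpha(J)=\sum_{x\in J}\alpha_x,\qquad q(J)=\tfrac12(\alpha(J),\alpha(J)).$$

Suppose $J\neq\emptyset$. Choose a minimal element $p\in J$ and use the notation of §3. Let $t_k$ be the largest element of color $i$ in $J$, and let $\nu$ be the number of elements of $J\cap N_i$ above $t_k$. The ideal $J'=J\setminus\{p\}$ of $P'$ has $k$ elements of color $i$. By (H2), it has $2k+\nu$ elements in $N_i$. Hence
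$$(\alpha_i,\alpha(J'))=-\nu,\qquad q(J)=q(J')+1-\nu.\tag{10}$$

**Lemma 8.** *Every nonempty ideal $J$ of an admissible poset $P$ has $q(J)\ge1$.*

*Proof.* Use induction on $|P|$. If $J=\{p\}$, then $q(J)=1$. If $J'\ne\emptyset$ and $\nu\le1$, then $q(J)\ge q(J')\ge1$.

If $\nu\ge2$, then $t_{k+1}$ exists by (H3). The $\nu$ elements lie in the ideal $J$ and are comparable with $t_{k+1}\notin J$, so they lie below $t_{k+1}$. By (H2), $J'$ therefore contains every element of $N_i$ below $t_{k+1}$. In particular it contains every element that $t_{k+1}$ covers. Thus $J'\cup\{t_{k+1}\}$ is a nonempty ideal of $P'$ with the same vector $\alpha$ as $J$, and induction applies. ∎

**Proposition 9.** *If $P$ is $d$-complete, then $h(u)=z^{\beta_P(u)}$ for all $u\in P$.*

*Proof.* We check that $z^{\beta_P}$ obeys the two defining rules.

*Rule (i).* By Lemma 3, this rule applies when $u$ is the smallest element of its color. For such an element $u$ of any admissible poset $P$, put $J=\{w:w\le u\}$. We show by induction on $|J|$ that
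$$\beta_P(u)=\alpha(J)\quad\text{and}\quad q(J)=1.$$
This is clear if $J=\{u\}$. Otherwise $p<u$, so $c(u)\ne i$ and $t_k<u$. Then $J$ contains an element covering $t_k$, so $\nu\ge1$. By induction, $\beta_{P'}(u)=\alpha(J')$ and $q(J')=1$. Now (10) and Lemma 8 give $1\le q(J)=2-\nu$. Therefore $\nu=1$ and $q(J)=1$. By (3) and (10),
$$\beta_P(u)=s_i\alpha(J')=\alpha(J')+\alpha_i=\alpha(J).$$

*Rule (ii).* Write $\beta=\beta_P$. Let $v<u$ be consecutive elements of color $j$, and let $w,w'$ be the two elements of $N_j$ between them. Subtract (2) for $v$ from (2) for $u$. By (H1), only the terms indexed by $v,w,w'$ survive, so
$$\beta(u)+\beta(v)=\beta(w)+\beta(w').$$
Apply this to the nested intervals $[v_l,u_l]$ of a $d$-interval. By Lemma 3,
$$\beta(u_1)+\beta(v_1)=\dots=\beta(u_{k-2})+\beta(v_{k-2})=\beta(x)+\beta(y).\qquad∎$$

## 6. Proofs of the theorems

*Proof of Theorem 2.* By Lemma 3, we may take $\Phi=\Phi_P$ from Proposition 5. Part (a) follows from Proposition 9.

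By (8), $\Phi(A)$ vanishes on $F$ if and only if $F\hookrightarrow Z(A)$. By Lemma 6, this holds if and only if some embedding $\varphi$ has $A=0$ on $\varphi(F)$ and $A>0$ on $T(\varphi)$, and this $\varphi$ is unique. Lemma 7 turns this into part (b). ∎

*Proof of Theorem 1.* By (a), $\Phi(0)=0$. Applying (a) to the indicator function of $u$ then shows that $h(u)$ is a nonconstant monomial with nonnegative exponents. So the sums below are formal power series.

Extension by zero identifies $\mathcal A(P\setminus F)$ with the set of $P$-partitions that vanish on $F$. Also $B(D)\cap D=\emptyset$ by (9). Theorem 2 now gives
$$\sum_{\sigma\in\mathcal A(P\setminus F)}z^\sigma
=\sum_{D\in\mathcal E_P(F)}\ \sum_{\substack{A=0\text{ on }D\\ A>0\text{ on }B(D)}}\ \prod_{u\in P}h(u)^{A(u)}
=\sum_{D\in\mathcal E_P(F)}\frac{\prod_{u\in B(D)}h(u)}{\prod_{u\in P\setminus D}(1-h(u))}.\qquad∎$$

**Example.** For the diamond $v<x,y<u$, the partition $\sigma=\Phi(A)$ is given by
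$$\begin{gathered}\sigma(u)=\min(A(u),A(v)),\qquad \sigma(x)=A(u)+A(x),\qquad\sigma(y)=A(u)+A(y),\\ \sigma(v)=A(x)+A(y)+\max(A(u),A(v)).\end{gathered}$$
For $F=\{u\}$, the condition $\sigma(u)=0$ splits into the cases $A(u)=0$ and $A(v)=0<A(u)$. These correspond to the excited diagram $\{u\}$, with no peak, and the excited diagram $\{v\}$, with peak $u$.

**Remark (multiply-laced heaps).** Naruse and Okada note that their formula extends to the heap of a $\lambda$-minuscule Weyl group element, for a dominant weight $\lambda$ and a symmetrizable generalized Cartan matrix $(C_{ij})$. Our proof covers this case too.

The minuscule condition says that $\langle\alpha_i^\vee,\lambda\rangle-\sum_{x>t}C_{i,c(x)}=1$ for every element $t$ of color $i$. This gives (H2) and (H3), provided each $x\in N_i$ is counted $-C_{i,c(x)}$ times. Property (H1) follows from (H2) and the definition of a heap.

Set $(\alpha_i,\alpha_j)=C_{ij}$. Sections 3 and 4 never use the symmetry of this form, and they apply unchanged with these multiplicities. In this setting, excitations are defined using consecutive elements of one color. The hook monomials are defined to be $z^{\beta_P(u)}$, with $\beta_P$ given by (3), so §5 is not needed.
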